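\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\hl}[1]{\textbf{\textit{#1}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vt}{\vartheta}
\newcommand{\bo}{\mathrm{b}}
\newcommand{\fe}{\mathrm{f}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title{\Large\bfseries Powers' Type III $E_0$-Semigroup is Gaussian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that the type III $E_0$-semigroup which Powers built from fermions in 1987 is cocycle conjugate to a generalized CCR flow, namely to the flow of an explicit two-component Gaussian noise. The same holds for a continuum of mutually inequivalent Toeplitz CAR flows of type III.
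\end{abstract}

\section{Introduction}

An \hl{$E_0$-semigroup} is a continuous semigroup of normal unital endomorphisms of $\sB(H)$. Its cocycle conjugacy class is encoded in its \hl{Arveson system} \cite{Arv89}, and it is of \hl{type III} if that system has no unit. The basic examples, which are of type I, arise by second quantization of the shift. One may use bosons (CCR flows) or fermions (CAR flows), and the outcome is the same; see \cite{PR89,Arv03}.

The first example of type III is due to Powers \cite{Pow87}, and it is fermionic. For $\nu>0$ put
\[
\Phi_\nu(\lambda):=\frac12\begin{pmatrix}1&e^{i\theta_\nu(\lambda)}\\ e^{-i\theta_\nu(\lambda)}&1\end{pmatrix},
\qquad \theta_\nu(\lambda):=(1+\lambda^2)^{-\nu}.
\]
Take the quasi-free state of the CAR algebra over $L^2(\R,\mathbb C^2)$ whose covariance is the Fourier multiplier $\Phi_\nu$. Its restriction to the half-line generates a type I factor, on which the shift induces an $E_0$-semigroup $\vt^\nu$. Powers' example is $\vt^{1/5}$; see also \cite[Chapter 13]{Arv03}. Izumi and Srinivasan \cite{IS10} studied such semigroups under the name of \hl{Toeplitz CAR flows}. They showed that the $\vt^\nu$ with $0<\nu\le\frac14$ are of type III and pairwise not cocycle conjugate.

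A second source of examples was found by Tsirelson \cite{Tsi03}. He obtained Arveson systems of type III from the measure classes of \hl{off-white noises}, that is, of stationary Gaussian noises with slowly varying spectral density. His construction is bosonic. Bhat and Srinivasan \cite{BS05} recast it in terms of sum systems, and Izumi and Srinivasan \cite{IS08} described the resulting semigroups, the \hl{generalized CCR flows}. We refer to Izumi \cite{Izu12} for a survey of both families, and to Floricel \cite{Flo26} for recent examples coming from random sets.

The invariants in these papers separate many semigroups within each family. They leave open whether the coincidence of bosons and fermions survives outside type I. Can a Toeplitz CAR flow of type III be a generalized CCR flow? In particular, is Powers' example one? To our knowledge, no semigroup of type III has so far been recognized as belonging to both families.

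We answer both questions in the affirmative. Theorem \ref{thm} identifies the fermionic with the bosonic flow for a whole class of kernels, in any finite multiplicity. It covers $\vt^\nu$ for $\frac18<\nu\le\frac14$. For $0<\nu\le\frac18$ our estimate fails, and we do not know the answer.

\vspace{2ex}
One of our estimates echoes an argument of Bhat, Liebscher, Mukherjee, and Skeide \cite{BLMS11}. They show that the spatial product does not depend on the reference units. A change of unit is felt only on those cells $[x,y]$ of a fine partition on which the other system leaves its own unit. If $P_{x,y}$ projects onto that unit over $[x,y]$, then the total length of these cells is a Riemann sum of the projections $\unit-P_{x,y}$, and it tends to zero.

We compare two statistics in place of two units. Both flows are obtained from the Fock vacuum by creating pairs of particles at smaller and smaller distances. In the Jordan--Wigner picture of Hudson and Parthasarathy \cite{HP86}, a fermionic pair at $x<y$ differs from a bosonic one by a sign, and only if $[x,y]$ is already occupied. So the difference is again controlled by an integral of the projections $\unit-P_{x,y}$, now for the vacuum unit. The difficulty here is that type III forces the number of particles to diverge. We therefore need a rate that is summable over all scales. The scales are added up by Cook's method from scattering theory. The idea of relating one-dimensional bosons and fermions by the sign of their order goes back to Girardeau \cite{Gir60}.

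\begin{remark}
A rough count explains the exponents, although it plays no role in the proof. In the state defining $\vt^\nu$ there are about $\ell^{4\nu-1}$ pairs of width $\ell$ per unit of time. Summing over dyadic $\ell$ gives infinitely many pairs when $\nu\le\frac14$. The pairs of width $\ell$ cover a set of length $\ell^{4\nu}$, so about $\ell^{8\nu-1}$ of them catch a particle of a pair at least as wide. For $\nu>\frac18$ only finitely many signs are wrong.
\end{remark}

\section{Arveson systems and quasi-free flows}

\begin{definition}
The \hl{Arveson system} of an $E_0$-semigroup $\vt$ on $\sB(H)$ consists of the Hilbert spaces
\[
\E_t:=\{v\in\sB(H):\vt_t(x)v=vx\ \text{ for all }x\in\sB(H)\},
\]
with $\langle v,v'\rangle\unit=v^*v'$ and the operator product. The \hl{local algebras} of $\vt$ are the commutants $\N_t:=\vt_t(\sB(H))'$.
\end{definition}

Left multiplication identifies $\N_t$ with $\sB(\E_t)$. Under $\E_{s+t}=\E_s\otimes\E_t$, the element $x\vt_s(y)$ with $x\in\N_s$, $y\in\N_t$ becomes $x\otimes y$. The following standard criterion will spare us all questions about phases.

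\begin{proposition}\label{crit}
Let $\vt,\vt'$ be $E_0$-semigroups. Suppose there are $*$-isomorphisms $\kappa_t\colon\N_t\to\N'_t$ such that
\[
\kappa_{s+t}(x\vt_s(y))=\kappa_s(x)\,\vt'_s(\kappa_t(y))\qquad(x\in\N_s,\ y\in\N_t).
\]
Then $\vt$ and $\vt'$ are cocycle conjugate.
\end{proposition}

\begin{proof}
Choose a measurable section of unit vectors $e_t\in\E_t$. For $t<T$ the normal map $\kappa_T$ extends $\kappa_t$. Hence the rank-one projections $\kappa_t(e_te_t^*)$ depend measurably on $t$, and their ranges contain a measurable section of unit vectors $e'_t\in\E'_t$. Then $w_tv:=\kappa_t(ve_t^*)e'_t$ defines a measurable family of unitaries $\E_t\to\E'_t$ implementing the $\kappa_t$.

By hypothesis, $w_{s+t}$ and $w_s\otimes w_t$ differ by a phase. These phases form a Borel multiplier of $(0,\infty)$, and every such multiplier is trivial \cite[Section 3.4]{Arv03}. So the Arveson systems are isomorphic, and \cite{Arv89} gives the assertion.
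\end{proof}

Fix $d\in\mathbb N$. For an interval $I\subset\R$ put $X_I:=I\times\{1,\dots,d\}$, with Lebesgue measure times counting measure. Expressions like $x<y$ and $|x-y|$ refer to the time components. We realize the Fock space as Guichardet's space $\F_I$ of square integrable functions of finite subsets $\sigma\subset X_I$. Its vacuum is $\Omega$, and its number operator $N$ is multiplication by $\#\sigma$. We use freely the formula
\[
\int\sum_{x\in\sigma}F(\sigma\setminus x,x)\,d\sigma=\iint F(\sigma,x)\,dx\,d\sigma .
\]
Put
\[
(a_x\psi)(\sigma):=\psi(\sigma\cup x),\qquad
(c_x\psi)(\sigma):=(-1)^{\#\{z\in\sigma:\,z>x\}}\psi(\sigma\cup x).
\]
The operators $a(f)=\int f(x)a_x\,dx$ and $c(f)=\int f(x)c_x\,dx$ give the Fock representations of the CCR and of the CAR on one and the same space \cite{HP86}. Test functions $f$ and one-particle operators will be real. We treat both cases together, writing $b$ for $a$ or $c$, and add a superscript $\bo$ or $\fe$ where the case matters. Set
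\[
q(f):=b^*(f)+b(f),\qquad p(f):=i(b^*(f)-b(f)).
\]

A pair $R=(R^+,R^-)$ of bounded invertible operators on the real space $L^2(X_I)$ is \hl{admissible} if $(R^+)^*R^-=\unit$ (bosons), or if both are orthogonal (fermions). In that case
\[
\pi_R\colon\quad q(f)\mapsto q(R^+f),\qquad p(f)\mapsto p(R^-f)
\]
is an irreducible representation. For bosons this is understood in the Weyl form. We need four classical facts \cite{Sha62,SS65,Ara87,DG13}. We abbreviate Hilbert--Schmidt by HS and denote the HS norm by $\norm{\cdot}_2$.

\begin{enumerate}
\item[(Q1)] If both $\tilde R^\pm-R^\pm$ are HS, then there is a unitary $Y$, unique up to a phase, with $Y\pi_R(\cdot)Y^*=\pi_{\tilde R}$. We say that $Y$ implements $T^\pm:=\tilde R^\pm(R^\pm)^{-1}$.
\item[(Q2)] For fermions, $Y$ is \hl{even} (commutes with $(-1)^N$) if $T$ is joined to $(\unit,\unit)$ by an HS-continuous path of admissible pairs.
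\item[(Q3)] For bosons, with $v=\frac12(T^+-T^-)$, we have
\[
|\langle\Omega,Y\Omega\rangle|=\det(\unit+v^*v)^{-1/4}\ge e^{-\norm{v}_2^2/4}.
\]
\item[(Q4)] Let $L$ be HS with real kernel $l$, symmetric for bosons and antisymmetric for fermions. Put $B:=\frac12\iint l(x,y)b_xb_y\,dx\,dy$ and $h:=B^*-B$. Then $B$ and $B^*$ are $N$-bounded, and $h$ is essentially skew-adjoint on the finite particle vectors. The group $e^{rh}$ preserves the domain of every power of $N$, and $e^{-h}(\cdot)e^{h}=\pi_{(e^L,e^{-L})}$.
\end{enumerate}

\begin{remark}\label{box}
If $J$ follows $I$, then $\F_{I\cup J}=\F_I\otimes\F_J$ and
\[
a(f\oplus f')=a(f)\otimes\unit+\unit\otimes a(f'),\qquad
c(f\oplus f')=c(f)\otimes(-1)^N+\unit\otimes c(f').
\]
We write $\pi_R\boxtimes\pi_{R'}$ for $\pi_{R\oplus R'}$. A tensor product of two intertwiners is an intertwiner for $\boxtimes$, provided that in the fermionic case the second one is even. We identify translated intervals, and the index $t\in(0,\infty]$ stands for $[0,t)$.
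\end{remark}

\begin{definition}\label{kernel}
A \hl{pair kernel} is a real measurable function $k$ on $X_\R\times X_\R$ that is antisymmetric, is invariant under time translations, and satisfies
\[
|k(x,y)|\le C\min\bigl(|x-y|^{\gamma-1},\,|x-y|^{-2}\bigr)
\]
for some $C$ and some $\gamma\in(\frac14,\frac12)$. Its \hl{bosonic partner} is the symmetric kernel $g(x,y):=\operatorname{sgn}(y-x)\,k(x,y)$.
\end{definition}

Let $K_I$ and $G_I$ be the integral operators on $L^2(X_I)$ with kernels $k$ and $g$. They are bounded by Schur's test. We write $L_I$ for $G_I$ in the bosonic and for $K_I$ in the fermionic case, and put
\[
\pi_I:=\pi_{(e^{L_I},\,e^{-L_I})}.
\]

For adjacent $I$ and $J$, the operator $L_{I\cup J}-L_I\oplus L_J$ is HS, because $r\min(r^{2\gamma-2},r^{-4})$ is integrable on $(0,\infty)$. By (Q1), $\pi_I\boxtimes\pi_J$ is equivalent to $\pi_{I\cup J}$. In the fermionic case the intertwiner is even; apply (Q2) to the path obtained from the kernels $rk$, $0\le r\le1$. For $0<s<\infty$ and $0<t\le\infty$ we fix such a unitary
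\[
Y_{s,t}\colon\F_s\otimes\F_t\to\F_{s+t}
\]
that carries $\pi_s\boxtimes\pi_t$ to $\pi_{s+t}$.

The endomorphisms $\vt_s(x):=Y_{s,\infty}(\unit\otimes x)Y_{s,\infty}^*$ of $\sB(\F_\infty)$ send $\pi_\infty(q(f))$ to $\pi_\infty(q(S_sf))$, where $S$ is the right shift, and likewise for $p$. So they form an $E_0$-semigroup. We call it the \hl{bosonic flow} $\vt^\bo$, respectively the \hl{fermionic flow} $\vt^\fe$, of $k$.

The maps $\iota_t(x):=Y_{t,\infty}(x\otimes\unit)Y_{t,\infty}^*$ identify $\sB(\F_t)$ with the local algebra $\N_t$. By Remark \ref{box} and irreducibility, $Y_{s+t,\infty}(Y_{s,t}\otimes\unit)$ and $Y_{s,\infty}(\unit\otimes Y_{t,\infty})$ agree up to a phase. Therefore
\begin{equation}\label{iota}
\iota_s(x)\,\vt_s(\iota_t(y))=\iota_{s+t}\bigl(Y_{s,t}(x\otimes y)Y_{s,t}^*\bigr).
\end{equation}

Recall from \cite{IS08} that a \hl{generalized CCR flow} is an $E_0$-semigroup that acts on the Weyl operators of a Fock space by $q(f)\mapsto q(S'_tf)$, $p(f)\mapsto p(S''_tf)$. Here $S',S''$ are $C_0$-semigroups on a real Hilbert space such that $(S''_t)^*S'_t=\unit$ and $S'_t-S''_t$ is HS.

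\begin{proposition}\label{ident}
\begin{enumerate}
\item The bosonic flow of a pair kernel is a generalized CCR flow.
\item For $\frac18<\nu\le\frac14$, the semigroup $\vt^\nu$ is conjugate to the fermionic flow of a pair kernel with $d=2$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. With $G=G_\infty$, take $S'_t=e^GS_te^{-G}$ and $S''_t=e^{-G}S_te^{G}$. Clearly $(S''_t)^*S'_t=\unit$. The commutator $GS_t-S_tG$ involves only the part of $g$ that crosses the point $t$, so it is HS. Hence $S'_t$ and $S''_t$ are both HS perturbations of $S_t$.

2. The function $\theta_\nu$ is the Fourier transform of the Bessel kernel
\[
\beta_\nu(r)=\frac1{\Gamma(\nu)}\int_0^\infty s^{\nu-1}e^{-s}\,\frac{e^{-r^2/4s}}{\sqrt{4\pi s}}\,ds .
\]
This is real and even, is $O(|r|^{2\nu-1})$, and decays exponentially. Put $\varphi:=\theta_\nu/2$, and let $K_\R$ be the Fourier multiplier
$\bigl(\begin{smallmatrix}0&\varphi\\-\varphi&0\end{smallmatrix}\bigr)$.
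Its kernel is a pair kernel for any $\gamma\in(\frac14,2\nu)$.

Let $\mathsf C$ and $\mathsf S$ be the multipliers $\cos\varphi$ and $\sin\varphi$, and let $c_1,c_2$ be the two components of $c$. We have $\pi_\R(c(f))=c(\cosh(K_\R)f)+c^*(\sinh(K_\R)f)$. Exchanging particles and holes in the second component gives another system of CAR generators,
\begin{align*}
c'_1(f)&:=\pi_\R(c_1(f))=c_1(\mathsf Cf)-c_2^*(\mathsf Sf),\\
c'_2(f)&:=\pi_\R(c_2(f))^*=c_2^*(\mathsf Cf)+c_1(\mathsf Sf).
\end{align*}
For these, the vacuum is a gauge invariant quasi-free state. Its covariance is the projection onto the vector $(-\sin\varphi,\cos\varphi)$. On the other hand, $\Phi_\nu$ is the projection onto
\[
(e^{i\varphi},e^{-i\varphi})/\sqrt2=\cos\varphi\,(1,1)/\sqrt2+\sin\varphi\,(i,-i)/\sqrt2 .
\]
So, after a constant unitary change of basis in $\mathbb C^2$, the vacuum is the state that defines $\vt^\nu$.

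Since $\pi_\R$ is equivalent to $\pi_{(-\infty,0)}\boxtimes\pi_\infty$, its restriction to the half-line is a multiple of $\pi_\infty$. Thus the GNS representation of the restricted state is quasi-equivalent to $\pi_\infty$. The resulting isomorphism of von Neumann algebras intertwines the shifts.
\end{proof}

\section{Equivalence of the two statistics}

Here is the main result.

\begin{theorem}\label{thm}
The fermionic flow and the bosonic flow of any pair kernel are cocycle conjugate.
\end{theorem}

Everything rests on the next lemma. We first draw its consequences, and prove it at the end of the section.

\begin{lemma}\label{key}
There are unitaries $V_t$ on $\F_t$ $(0<t<\infty)$ such that, for all $s$ and $t$, the operators $V_{s+t}Y^\bo_{s,t}$ and $Y^\fe_{s,t}(V_s\otimes V_t)$ agree up to a phase.
\end{lemma}

Indeed, by \eqref{iota} the isomorphisms $\kappa_t(\iota^\bo_t(x)):=\iota^\fe_t(V_txV_t^*)$ satisfy the hypothesis of Proposition \ref{crit}. This gives Theorem \ref{thm}. Together with Proposition \ref{ident} and the results of \cite{IS10} quoted in the introduction, it answers our questions.

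\begin{corollary}
For $\frac18<\nu\le\frac14$ the Toeplitz CAR flow $\vt^\nu$ is cocycle conjugate to a generalized CCR flow. In particular, this holds for Powers' example $\vt^{1/5}$, and the two families have a continuum of cocycle conjugacy classes of type III in common.
\end{corollary}

The underlying Gaussian noise is explicit. Put $\eta(\lambda):=\int_0^\infty\beta_\nu(r)\sin(\lambda r)\,dr$. For the kernel of Proposition \ref{ident}, the operator $e^{2G_\R}$ is the Fourier multiplier
\[
W_\nu:=\begin{pmatrix}\cosh2\eta&i\sinh2\eta\\-i\sinh2\eta&\cosh2\eta\end{pmatrix}.
\]

\begin{corollary}
Let $\frac18<\nu\le\frac14$, and let $\mu_t$ be the law on $[0,t]$ of the stationary $\R^2$-valued Gaussian noise with spectral density $W_\nu$.
\begin{enumerate}
\item The local algebras of $\vt^\nu$ contain maximal abelian subalgebras $\mathcal M_t\cong L^\infty(\mu_t)$ with $\mathcal M_{s+t}=\mathcal M_s\vee\vt^\nu_s(\mathcal M_t)$.
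\item The semigroup $\vt^\nu$ has local unitary cocycles, indexed by $\mathbb C^2$, that satisfy the Weyl relations and, together with their shifts, generate every local algebra.
\end{enumerate}
\end{corollary}

\begin{proof}
Both properties are carried over by the $\kappa_t$, so we check them for $\vt^\bo$. In the vacuum, the commuting fields $\pi_\R(q(f))=q(e^{G_\R}f)$ form the stated noise. Over $[0,t]$ the representation $\pi_\R$ is a multiple of $\pi_t$. There the fields $q(e^{G_t}f)$ exhaust all position operators of $\F_t$, and these generate a maximal abelian algebra. Its image under $\iota_t$ is $\mathcal M_t$.

For the second part take the Weyl operators of $\pi_\infty$ at the functions $z1_{[0,t]}$, $z\in\mathbb C^2$, and use that step functions are dense.
\end{proof}

\begin{corollary}
The fermionic flow of a direct sum of pair kernels is cocycle conjugate to the ordinary, ungraded tensor product of their fermionic flows.
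\end{corollary}

\begin{proof}
The bosonic flow of the direct sum is the tensor product of the bosonic flows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
We work over a bounded interval $[0,t)$, which we omit from the notation until Step 5. The constants implied by $\lesssim$ may depend on $k$, on $t$, and on the vector $\xi$ of Step 3, but on nothing else.

\medskip\noindent
\emph{Step 1: Splitting into scales.}
Let $k_0$ be the restriction of $k$ to $|x-y|>1$. For $n\ge1$ let $k_n$ be its restriction to $2^{-n}<|x-y|\le2^{1-n}$. Let $L_n$ be the corresponding piece of $L$, and let $|L_n|$ be the operator with kernel $|k_n|$. The row and column integrals of $|k_n|$ are $\lesssim2^{-\gamma n}$. Hence
\[
\norm{L_n}\lesssim2^{-\gamma n},\qquad \norm{L_n}_2\lesssim2^{(1/2-\gamma)n}.
\]
Let $h_n$ be the generator attached to $L_n$ in (Q4), and put
\[
U_n:=e^{h_n}\cdots e^{h_0},\qquad R_n^\pm:=e^{\pm L_0}\cdots e^{\pm L_n}.
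\]
Then $U_n^*(\cdot)U_n=\pi_{R_n}$, and the $R_n$ converge in norm to an admissible pair $R$. Put $\tilde\pi:=\pi_R$.

We claim that $\tilde\pi$ is equivalent to $\pi$. Estimate the factor of lower index in HS norm and the other one in operator norm. Since $\gamma>\frac14$, this gives
\[
\sum_{i,j}\norm{L_iL_j}_2\lesssim\sum_j2^{(1/2-2\gamma)j}<\infty .
\]
Expand $R^\pm$ and $e^{\pm L}$ into monomials in the $L_j$. The linear terms agree. Deleting the first two letters of a monomial does not decrease the modulus of its coefficient. So in both expansions the HS norms of the terms of degree at least two sum to at most
\[
\Bigl(\sum_{i,j}\norm{L_iL_j}_2\Bigr)\exp\Bigl(\sum_j\norm{L_j}\Bigr).
\]
Thus $R^\pm-e^{\pm L}$ is HS, and it depends HS-continuously on $r$ when $k$ is replaced by $rk$. By (Q1) and (Q2) there is a unitary $Z$ carrying $\tilde\pi$ to $\pi$, and $Z$ is even in the fermionic case.

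In Steps 2 and 3 we fix $n\ge1$ and write
\[
\ell:=2^{-n},\qquad \varrho:=\ell^{2\gamma-1}.
\]
Note that $1\le\varrho\le\ell^{\gamma-1}=(\varrho/\ell)^{1/2}$. Let $T_2(\sigma)$ count the two-point subsets of $\sigma$ of diameter at most $6\ell$. Let $T_3(\sigma)$ count the three-point subsets of diameter at most $2\ell$. For a function $F$ of $\sigma$ we write $\langle F\rangle_\psi:=\int F|\psi|^2d\sigma$.

\medskip\noindent
\emph{Step 2: The two generators differ only on occupied intervals.}
We show that for every $\psi$ in the domain of $N$,
\begin{equation}\label{defect}
\norm{(h^\bo_n-h^\fe_n)\psi}^2\lesssim\ell\varrho\,\langle N+T_2+NT_3\rangle_\psi .
\end{equation}

Write $e=\{x<y\}$ for a pair of points. The operator $c_xc_y$ is $a_xa_y$ followed by the sign $(-1)^{\#(\sigma\cap(x,y))}$, and $g(x,y)=k(x,y)$. Therefore $h_n^\bo-h_n^\fe=D^*-D$, where
\begin{align*}
(D\psi)(\sigma)&=2\int k_n(e)\chi(\sigma,e)\,\psi(\sigma\cup e)\,de,\\
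(D^*\psi)(\sigma)&=2\sum_{e\subset\sigma}k_n(e)\chi(\sigma,e)\,\psi(\sigma\setminus e).
\end{align*}
Here $\chi(\sigma,e)$ is $1$ if $\sigma$ has an odd number of points strictly between $x$ and $y$, and $0$ otherwise.

Let $w(\sigma,e)$ be $1$ if $y-x\le2\ell$ and $\sigma$ has any point strictly between $x$ and $y$, and $0$ otherwise. For $y-x\le2\ell$, multiplication by $w(\cdot,e)$ is the projection $\unit-P_{x,y}$ of the introduction. We have $|k_n\chi|^2\lesssim(\varrho/\ell)\,w$, and
\begin{equation}\label{null}
\int w(\sigma,e)\,de\lesssim\ell^2\,\#\sigma,\qquad
\sum_{e\subset\sigma}w(\sigma,e)\le T_3(\sigma).
\end{equation}
The first inequality says that the occupied intervals have small measure. It resembles the Riemann sum argument of \cite{BLMS11}. The second follows by adding to $e$ the first point of $\sigma$ in between.

By Cauchy--Schwarz and \eqref{null},
\[
\norm{D\psi}^2\lesssim\ell\varrho\iint\#\sigma\;w(\sigma,e)\,|\psi(\sigma\cup e)|^2\,de\,d\sigma
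\le\ell\varrho\,\langle NT_3\rangle_\psi .
\]
In the same way,
\begin{align*}
\norm{D^*\psi}^2&\lesssim\frac\varrho\ell\int T_3(\sigma)\sum_{e\subset\sigma}w(\sigma,e)\,|\psi(\sigma\setminus e)|^2\,d\sigma\\
&=\frac\varrho\ell\int|\psi(\tau)|^2\int w(\tau,e)\,T_3(\tau\cup e)\,de\,d\tau .
\end{align*}
Let $m_x$ be the number of points of $\tau$ in $[x-2\ell,x+4\ell]$. If $w(\tau,e)=1$, then $m_x\ge1$, and every triple counted by $T_3(\tau\cup e)$ that meets $e$ lies in this window. Hence
\[
T_3(\tau\cup e)\le T_3(\tau)+m_x(m_x+1)\le T_3(\tau)+2m_x^2 .
\]
Moreover, $\int m_x^2\,dx\lesssim\ell\,(\#\tau+T_2(\tau))$, and the integration over $y$ contributes another factor $\ell$. With \eqref{null}, the inner integral is therefore
\[
\lesssim\ell^2\bigl(\#\tau\,T_3(\tau)+\#\tau+T_2(\tau)\bigr).
\]
This proves \eqref{defect}.

\medskip\noindent
\emph{Step 3: Counting particles.}
Let $\xi$ be a bounded function that vanishes on all $\sigma$ with more than $m$ points, for some $m$. Such vectors are dense. For either statistics and $0\le r\le1$ put $U:=e^{rh_n}U_{n-1}$ and $\psi:=U\xi$. We show that
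\begin{equation}\label{count}
\langle N+T_2+NT_3\rangle_\psi\lesssim\varrho .
\end{equation}

Let $Q^\pm:=R^\pm_{n-1}e^{\pm rL_n}$, and define $u,v$ by
\[
\unit+u=\tfrac12(Q^++Q^-),\qquad v=\tfrac12(Q^+-Q^-).
\]
Then $U^*b(f)U=b(f+uf)+b^*(vf)$.

Put $\Lambda:=|L_0|+\dots+|L_n|$ and $E:=e^{|L_0|}\cdots e^{|L_n|}$. Split off the last letter of each monomial. This shows that the kernels of $u$ and $v$ are dominated in modulus by that of $E\Lambda$. The kernel of $\Lambda$ is $|k|1_{\{|x-y|>\ell\}}$. The operator $E$ is bounded on $L^1$, $L^2$ and $L^\infty$, uniformly in $n$. So the columns $u_x=u(\cdot,x)$ and $v_x=v(\cdot,x)$ satisfy
\[
\norm{u_x}_{L^1}\lesssim1,\qquad
\norm{u_x}_{L^2}^2+\norm{v_x}_{L^2}^2\lesssim\varrho,\qquad
\norm{v_x}_{L^\infty}^2\lesssim\varrho/\ell .
\]

With $\tilde b_x:=b_x+b(u_x)$ we have, for almost all $x_1,\dots,x_j$,
\[
b_{x_1}\cdots b_{x_j}\psi=U\zeta_j,\qquad
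\zeta_j:=\bigl(\tilde b_{x_1}+b^*(v_{x_1})\bigr)\cdots\bigl(\tilde b_{x_j}+b^*(v_{x_j})\bigr)\xi .
\]
For $j\le3$, multiply out and move all $\tilde b$ to the right. Three kinds of factors occur.
\begin{itemize}
\item Each (anti)commutator is a scalar $v_y(x)+\langle u_x,v_y\rangle$, of modulus $\lesssim(\varrho/\ell)^{1/2}$.
\item The operators $\tilde b_x$ turn $\xi$ into a function that is bounded uniformly in all parameters, by the $L^1$ bound on $u_x$. This function lives on sets of at most $m$ points, so its norm is $\lesssim1$.
\item Each remaining $b^*(v_x)$ contributes a factor $\lesssim\varrho^{1/2}$.
\end{itemize}
Consequently $\zeta_j$ has at most $m+3$ particles, and
\[
\norm{\zeta_2}^2\lesssim\varrho/\ell,\qquad \norm{\zeta_3}^2\lesssim\varrho^2/\ell .
\]
Also, for every vector $\zeta$ with at most $m+3$ particles,
\[
\langle N\rangle_{U\zeta}=\int\bigl\|(\tilde b_x+b^*(v_x))\zeta\bigr\|^2dx
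\lesssim(\norm{\unit+u}^2+\varrho)\norm{\zeta}^2\lesssim\varrho\norm{\zeta}^2 .
\]

Now $|(b_{x_1}\cdots b_{x_j}\psi)(\sigma)|=|\psi(\sigma\cup\{x_1,\dots,x_j\})|$ for both statistics. The pairs counted by $T_2$ form a set of measure $\lesssim\ell$, and the triples counted by $T_3$ form a set of measure $\lesssim\ell^2$. Integrating over these sets we obtain
\[
\langle N\rangle_\psi\lesssim\varrho,\qquad
\langle T_2\rangle_\psi\lesssim\ell\cdot\frac\varrho\ell=\varrho,\qquad
\langle NT_3\rangle_\psi\lesssim\ell^2\cdot\varrho\cdot\frac{\varrho^2}\ell=\ell\varrho^3 .
\]
Since $\ell\varrho^2=\ell^{4\gamma-1}\le1$, this proves \eqref{count}.

\medskip\noindent
\emph{Step 4: Convergence.}
Put $\tilde V_n:=(U_n^\fe)^*U_n^\bo$. By (Q4), the vector $e^{rh_n^\bo}U_{n-1}^\bo\xi$ lies in the domain of $N$, and so in the domains of both generators. We may thus differentiate $e^{-rh_n^\fe}e^{rh_n^\bo}U^\bo_{n-1}\xi$ in $r$. Using \eqref{defect} and \eqref{count}, we find
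\[
\bigl\|(\tilde V_n-\tilde V_{n-1})\xi\bigr\|
\le\int_0^1\bigl\|(h_n^\bo-h_n^\fe)e^{rh_n^\bo}U^\bo_{n-1}\xi\bigr\|\,dr
\lesssim(\ell\varrho^2)^{1/2}=2^{-(2\gamma-1/2)n}.
\]
This is summable. Step 3 holds for both statistics, so the same estimate applies to the adjoints. Hence $\tilde V_n$ and $\tilde V_n^*$ converge strongly, and the limit $\tilde V$ of the $\tilde V_n$ is unitary.

\medskip\noindent
\emph{Step 5: Multiplicativity.}
We restore the length of the interval as a last index, and fix $s,t<\infty$. For either statistics put
\[
\tilde Y:=Z_{s+t}^*Y_{s,t}(Z_s\otimes Z_t),\qquad
\tilde Y_n:=U_{n,s+t}^*(U_{n,s}\otimes U_{n,t}).
\]
The $Z^\fe$ and the $U_n^\fe$ are even, so Remark \ref{box} applies. The unitary $\tilde Y$ carries $\tilde\pi_s\boxtimes\tilde\pi_t$ to $\tilde\pi_{s+t}$. The unitary $\tilde Y_n$ does the same for the representations $\pi_{R_n}$. Directly from the definitions,
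\begin{equation}\label{mult}
\tilde V_{n,s+t}\,\tilde Y^\bo_n=\tilde Y^\fe_n\,(\tilde V_{n,s}\otimes\tilde V_{n,t}).
\end{equation}

Pass to a subsequence along which $\tilde Y_n^\bo$ and $\tilde Y_n^\fe$ converge weakly. As $R_n\to R$ in norm, the Weyl operators and the Fermi fields of $\pi_{R_n}$ converge $*$-strongly to those of $\tilde\pi$. So the weak limits are intertwiners. By irreducibility they equal $\alpha\tilde Y^\bo$ and $\alpha'\tilde Y^\fe$ for some scalars $\alpha,\alpha'$.

We claim that $\alpha\ne0$. The part of $k_j$ that crosses the point $s$ has $L^2$ norm $\lesssim2^{-\gamma j}$. Exchanging the factors one at a time, we get
\[
\bigl\|R^\pm_{n,s+t}-R^\pm_{n,s}\oplus R^\pm_{n,t}\bigr\|_2
\lesssim\sum_j\norm{L_{j,s+t}-L_{j,s}\oplus L_{j,t}}_2\lesssim1 .
\]
The inverses of the $R_n^\pm$ are uniformly bounded. By (Q3), the numbers $|\langle\Omega,\tilde Y_n^\bo\Omega\rangle|$ therefore stay away from zero, which proves the claim.

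By Step 4 we may take the weak limit in \eqref{mult}, and obtain
\[
\alpha\,\tilde V_{s+t}\tilde Y^\bo=\alpha'\,\tilde Y^\fe(\tilde V_s\otimes\tilde V_t).
\]
All operators here are unitary, so $|\alpha'|=|\alpha|\ne0$. Hence $V_t:=Z^\fe_t\tilde V_t(Z^\bo_t)^*$ has the required property.
\end{proof}

\end{document}
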